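# Mass shift and width of the nucleon in dilute nuclear matter: the complete third order in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complex pole of the nucleon propagator in dilute symmetric nuclear matter in effective field theory. The singlet and triplet scattering lengths are independent, and Pauli blocking, hole-hole and particle-hole rescattering are all included. For a nucleon at rest we obtain the mass shift and the width through third order in closed form, together with the logarithmic term of fourth order. The particle-hole contribution to the width differs from both earlier results for it. For equal scattering lengths it reverses the sign of the first correction to the width. We also obtain closed expressions for the third-order terms in the Landau mass and the energy per particle of a dilute Fermi gas, which were known numerically.

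## I. INTRODUCTION

Effective field theory relates the propagation of a nucleon in nuclear matter to the scattering of nucleons in vacuum. At lowest order in the Fermi momentum $p_F$, the mass shift is the density times a sum of scattering lengths. Beyond this order the medium also changes the scattering itself. It blocks intermediate states, supplies pairs of holes and becomes polarized.

Following Weinberg's treatment of the two-nucleon system [1], Mallik and Mishra [2] replaced the scattering lengths by the unitarized singlet and triplet amplitudes $f_1$ and $f_3$. For a nucleon at rest they found

$$
m^*-\frac i2\gamma=m-\frac{6\pi}{m}\int^{p_F}\frac{d^3p}{(2\pi)^3}\,\{f_1(k)+f_3(k)\},\qquad k\simeq p/2 . \tag{1.1}
$$

The amplitudes here are those in vacuum, so the three medium effects are absent.

These effects have been studied in most detail for a gas with a single scattering length. Galitskii [3] obtained the second order analytically. Platter, Hammer and Meißner [4] treated all graphs of third order, and gave polynomial fits to Monte Carlo values of the two non-trivial ones, the ladder and the ring. Kaiser [5] reduced the ladders of all orders to double integrals, and found the third-order ladder width at rest in closed form. He reported no width from the rings, whereas Ref. [4] has one. For the ground-state energy, the third-order coefficients are known as accurate numbers [6], and the fourth order has been computed numerically [7]. Closed forms for ring energies exist in two dimensions [8].

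In this work we evaluate the whole third order analytically, with the spin and isospin structure of nuclear matter. Each of the two in-medium loops is, up to a simple factor, the difference of one function at two points. Once these points are taken as integration variables, the three-loop integrals can be done. The main results are Eqs. (4.4) and (4.5). The ring width is 2.9 times that of Ref. [4], and we confirm it by the golden rule. The real parts agree with the existing numbers, in the best cases to six or more digits.

In Sec. II we list the graphs and find their spin-isospin weights. In Sec. III we reduce the three-loop graphs for any momentum inside the Fermi sea. Sec. IV gives the closed formulae and compares them with earlier work, and Sec. V discusses their range of validity. The integrals are evaluated in Appendix A and the fourth-order logarithm in Appendix B.

## II. EFFECTIVE LAGRANGIAN

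We consider the homogeneous normal phase at zero temperature, with density $\bar n=2p_F^3/3\pi^2$, and neglect relativistic corrections. For $p_F\ll m_\pi$, pion exchange is absorbed in contact terms [1],

$$
{\cal L}=\psi^\dagger\Big(i\partial_t+\frac{\nabla^2}{2m}\Big)\psi-\frac{C_S}{2}(\psi^\dagger\psi)^2-\frac{C_T}{2}(\psi^\dagger\vec\sigma\psi)^2+\cdots . \tag{2.1}
$$

In dimensional regularization with minimal subtraction, $C_S-3C_T=4\pi a_1/m$ and $C_S+C_T=4\pi a_3/m$. Here $a_1$ and $a_3$ are the singlet and triplet scattering lengths, and we put $a_\pm=(a_1\pm a_3)/2$. The two-derivative terms that we need are fixed by the effective ranges $r_{1,3}$ and by the p-wave amplitudes $-b_{Ij}k^2$ of isospin $I$ and angular momentum $j$.

A self-energy graph scales as $p_F^{2+\nu}$, and we call $\nu$ its order [9]. Each vertex shown in (2.1) adds 1 to $\nu$, a two-derivative vertex adds 3, and a three-nucleon vertex adds 4.

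The tadpoles on a non-derivative vertex sum to a constant fixed by the density. We remove it from all internal lines by shifting the origin of energy. The rest of the self-energy starts at second order, so through third order it may be evaluated at the unperturbed pole. Four graphs then remain [4]:

- the second-order graph;
- the tadpole on a two-derivative vertex;
- the ladder, in which a nucleon line closes a chain of two two-nucleon loops;
- the ring, in which it closes a chain of two particle-hole loops.

An s-wave pair has three spin-isospin states with scattering length $a_1$ and three with $a_3$. We include exchange and average over the four states of the external nucleon. A ladder with $n$ vertices then has the weight

$$
A_n=\tfrac32\,(a_1^n+a_3^n). \tag{2.2}
$$

For the ring we diagonalize the antisymmetrized vertex in the particle-hole channel. A spin-up neutron scatters forward on $n\!\downarrow$, $p\!\uparrow$ and $p\!\downarrow$ with lengths $a_1$, $a_3$ and $a_+$. Adding these with the signs of $1,\sigma_3,\tau_3,\sigma_3\tau_3$ gives the eigenvalues

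$$
3a_+,\qquad -a_+-2a_-,\qquad -a_++2a_-,\qquad -a_+ ,
$$

with multiplicities 1, 3, 3 and 9. The weight of the ring is one quarter of the sum of their cubes,

$$
B=3a_+(a_+^2-6a_-^2). \tag{2.3}
$$

The same combination occurs in the ring energy [6]. For $g$ species with one scattering length $a$, the weights are $A_n=(g-1)a^n$ and $B=(g-1)(g-3)a^3$.

Summed over the species in the medium, the two-derivative vertex in the forward direction is $4\pi Ck^2/m$, with

$$
C=\tfrac34(a_1^2r_1+a_3^2r_3)+\tfrac12\sum_{I,j}(2I+1)(2j+1)\,b_{Ij}. \tag{2.4}
$$

For external momentum $p=xp_F$, the average of $k^2$ over the Fermi sea is $p_F^2(x^2+\frac35)/4$. Through third order the pole of the retarded propagator therefore lies at

$$
E(p)=m+\frac{p^2}{2m}+\frac{2A_1p_F^3}{3\pi m}+\frac{A_2p_F^4}{m}S(x)+\frac{p_F^5}{m}\left[\frac{C}{6\pi}\Big(x^2+\frac35\Big)+\frac{4A_3P(x)+2BR(x)}{\pi^3}\right]. \tag{2.5}
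$$

We take $x\le1$, so that the excitation is a hole. Galitskii's function $S$ satisfies [3,5]

$$
{\rm Re}\,S(0)=\frac2{\pi^2},\quad {\rm Im}\,S(x)=-\frac{(1-x^2)^2}{4\pi},\quad S(1)=\frac{2(11-2\ln2)}{15\pi^2},\quad S'(1)=\frac{8(1-7\ln2)}{15\pi^2}. \tag{2.6}
$$

It remains to find the ladder function $P$ and the ring function $R$.

## III. THREE-LOOP FORMULAE

In the derivations we set $m=p_F=1$, and write $\epsilon_k=k^2/2$, $n_k=\theta(1-k)$ and $\int_k=\int d^3k/(2\pi)^3$. We define

$$
c_u=1-u^2,\qquad \ell_u=\ell(u)=\ln\left|\frac{1+u}{1-u}\right|,\qquad \varphi_u=u+\tfrac12c_u\ell_u .
$$

The functions $\ell$ and $\varphi$ are odd. Both loops are built from

$$
\phi_u=\frac12\int_{-1}^1\frac{(1-t^2)\,dt}{u-t+i0}=\int_0^1k\,dk\,\ln\frac{u+k+i0}{u-k+i0}=\varphi_u-\frac{i\pi}2c_u\theta(c_u). \tag{3.1}
$$

We begin with the ring. The particle-hole loop is

$$
\Pi(q,\omega)=\int_k\frac{n_k-n_{k+q}}{\epsilon_{k+q}-\epsilon_k-\omega-i0}=\frac{\phi_u-\phi_v}{4\pi^2q},\qquad u,v=\frac\omega q\pm\frac q2 . \tag{3.2}
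$$

The graph is the exchange self-energy for the interaction $W=(4\pi)^3B\,\Pi^2$. With $\omega_0=\epsilon_p-\epsilon_{p+q}$, the spectral representation of $W$ gives

$$
\begin{aligned}
\Sigma_{\rm ring}&=-\int_q\int_0^\infty\frac{d\omega}\pi\,{\rm Im}W(q,\omega)\left[\frac{1-n_{p+q}}{\omega_0-\omega+i0}+\frac{n_{p+q}}{\omega_0+\omega+i0}\right]\\
&=\int_q\left[\int_0^\infty\frac{d\omega}{\pi}\frac{{\rm Im}W(q,\omega)}{\omega-\omega_0-i0}-n_{p+q}W(q,\omega_0)\right].
\end{aligned} \tag{3.3}
$$

The second form is Hedin's separation into Coulomb hole and screened exchange [10].

Let $t=-\hat q\cdot\vec p$, which is uniformly distributed in $(-x,x)$. In the first term of (3.3) we have $\omega-\omega_0=q(u-t)$ and $dq\,d\omega=q\,du\,dv$, with $|v|<u$. The denominator does not contain $v$, and $\varphi_v$ drops out of the $v$ integral because it is odd:

$$
h(u)\equiv\frac1\pi\int_{-u}^u dv\;{\rm Im}(\phi_u-\phi_v)^2=\frac43\,\varphi_u\min(u^3,1). \tag{3.4}
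$$

In the second term $u=t$, $v=t-q$ and $|\vec p+\vec q|^2=x^2+v^2-t^2$. Hence

$$
R(x)=\frac1{2x}\int_{-x}^xdt\left[\int_0^\infty\frac{h(u)\,du}{u-t-i0}-\int_{-\sqrt{1-x^2+t^2}}^{\,t}dv\,(\phi_t-\phi_v)^2\right]. \tag{3.5}
$$

The imaginary part of the first term cancels that of the interval $|v|<t$ in the second. We are left with

$$
{\rm Im}R(x)=\frac\pi x\int_0^xdt\int_t^{\sqrt{1-x^2+t^2}}dv\,(v^2-t^2)\,\varphi_v . \tag{3.6}
$$

The integrand is positive, so the ring contributes to the width at every $p<p_F$ unless $B=0$.

We turn to the ladder. For a pair with total momentum $2\vec s$ and energy ${\cal E}=s^2+\kappa^2$, the loop is

$$
J=\int_l\frac{1-n_{s+l}-n_{s-l}}{\kappa^2-l^2+i0}=-\frac{i\kappa}{4\pi}+\frac{\phi_u-\phi_v}{4\pi^2s}\equiv\frac{D}{4\pi^2s},\qquad u,v=\kappa\pm s . \tag{3.7}
$$

We write

$$
D=\Delta+\frac{i\pi}4w,\qquad \Delta=\varphi_u-\varphi_v,\qquad w=|c_v|-|c_u|,\qquad N=\frac\kappa s=\frac{u+v}{u-v}.
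$$

The chain of two loops is $T=(4\pi)^3A_3J^2$. The frequency integral over the closing line picks up its hole pole and the two-hole cut of $T$. With $2\vec s=\vec p+\vec k$,

$$
\Sigma_{\rm ladder}=\int_k\left[n_kT(\epsilon_p+\epsilon_k)+\int_{{\cal E}<1}\frac{d{\cal E}}{\pi}\,\frac{{\rm Im}T({\cal E})}{\epsilon_p+\epsilon_k-{\cal E}+i0}\right]. \tag{3.8}
$$

In the first term the measure is $s\kappa\,du\,dv/\pi^2x$, and $k^2=u^2+v^2-x^2$. In the second the denominator is $(\vec s-\vec p)^2-\kappa^2+i0$, and we average over the direction of $\vec s$. The two domains are

$$
\Omega_x=\{|v|<x<u,\ u^2+v^2<1+x^2\},\qquad \Omega=\{|v|<u,\ u^2+v^2<2\}.
$$

Using ${\rm Im}D^2=\pi w\Delta/2$, and leaving $du\,dv$ understood, we get

$$
xP(x)=\int_{\Omega_x}ND^2+\frac12\int_\Omega Nw\Delta\left[\ell\Big(\frac ux\Big)-\ell\Big(\frac vx\Big)-i\pi\,\theta(x-|v|)\,\theta(u-x)\right]. \tag{3.9}
$$

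The imaginary parts cancel on $\Omega_x$, so that

$$
{\rm Im}P(x)=-\frac\pi{2x}\int_\Omega Nw\Delta\;\theta(x-|v|)\,\theta(u^2+v^2-1-x^2). \tag{3.10}
$$

Double integrals for the ladder in the variables $s,\kappa$ were given in Ref. [5]. The form (3.9) is the one we can integrate.

## IV. CLOSED FORMULAE

For a nucleon at rest, Eqs. (3.5), (3.9) and (3.10) become

$$
\begin{aligned}
R(0)&=\int_0^\infty\frac{h(u)}u\,du-\int_0^1\Big(\varphi_v-\frac{i\pi}2v^2\Big)^2dv,\\
{\rm Re}P(0)&=2\int_0^1\Big(\varphi_u^2-\frac{\pi^2u^4}{16}\Big)du+2\int_{\Omega,\,v>0}w\Big(\frac{\varphi_v}v-\frac{\varphi_u}u\Big),\\
{\rm Im}P(0)&=-\pi\int_1^{\sqrt2}(2-u^2)\,\varphi_u\,du .
\end{aligned} \tag{4.1}
$$

Here we used $\ell(u/x)/x\to2/u$, as a principal value, and dropped terms odd in $v$. The integrals of Appendix A give

$$
{\rm Re}P(0)=\frac{34+152\ln2}{45}-\frac{97\pi^2}{360}+\frac{16\sqrt2}{3}\,\chi_2(3-2\sqrt2), \tag{4.2}
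$$

$$
{\rm Re}R(0)=\frac{31\pi^2}{180}+\frac{8\ln2-29}{45}, \tag{4.3}
$$

where $\chi_2(z)=\sum_{n\ge0}z^{2n+1}/(2n+1)^2$ is Legendre's chi function.

We now put $E(0)=m^*-i\gamma/2$ and add the logarithm found in Appendix B. Our main results are

$$
\boxed{\begin{aligned}
m^*-m={}&\frac{2A_1p_F^3}{3\pi m}+\frac{2A_2p_F^4}{\pi^2m}+\frac{p_F^5}{m}\left[\frac{4A_3\,{\rm Re}P(0)+2B\,{\rm Re}R(0)}{\pi^3}+\frac C{10\pi}\right]\\
&+\frac{16Hp_F^6}{3\pi^3m}\ln\frac{p_F}\Lambda+\cdots
\end{aligned}} \tag{4.4}
$$

$$
\boxed{\;\frac\gamma2=\frac{A_2p_F^4}{4\pi m}+\frac{p_F^5}{\pi^2m}\left[\frac85\Big(2\sqrt2\ln(1+\sqrt2)-3\ln2\Big)A_3-\frac4{15}(2+\ln2)\,B\right]+\cdots\;} \tag{4.5}
$$

with

$$
H=(4\pi-3\sqrt3)\Big(a_+^2-\frac{a_-^2}2\Big)^2-\frac{2\pi+3\sqrt3}{4}\,a_+^2a_-^2 . \tag{4.6}
$$

By power counting the omitted terms are of order $p_F^6$. At that order the mass shift involves the three-nucleon coupling, which absorbs the arbitrary scale $\Lambda$.

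We can check (4.5) without the spectral representations. A hole at rest is filled by collisions $\vec k_1+\vec k_2\to\vec0+\vec k$, with $k_1,k_2<1<k$. Energy conservation requires $\vec k_1\cdot\vec k_2=0$, so $k^2=k_1^2+k_2^2$. The golden rule reads

$$
\gamma=2\pi\int_{k_1}\int_{k_2}n_{k_1}n_{k_2}(1-n_k)\,\delta(\vec k_1\cdot\vec k_2)\;\frac18\sum|M|^2 .
$$

The sum runs over all spins and isospins. The factor $1/8$ averages over the hole and counts each pair once.

The amplitude $M$ consists of the vertex, one two-nucleon loop and two particle-hole loops. The last two contribute equally after integration. Their interference with the vertex produces the traces (2.2) and (2.3),

$$
\frac18\sum|M|^2\to(4\pi)^2\left[A_2+8\pi A_3\,{\rm Re}J-8\pi B\,{\rm Re}\Pi\right].
$$

In these kinematics ${\rm Re}J=\varphi_k/2\pi^2k$ and ${\rm Re}\Pi=\varphi_{k_1}/4\pi^2k_1$. Thus

$$
\begin{aligned}
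\frac\gamma2&=\frac2\pi\int_0^1k_1dk_1\int_{\sqrt{1-k_1^2}}^1k_2dk_2\left[A_2+\frac{4A_3}\pi\frac{\varphi_k}k-\frac{2B}\pi\frac{\varphi_{k_1}}{k_1}\right]\\
&=\frac{A_2}{4\pi}+\frac{4A_3}{\pi^2}\int_1^{\sqrt2}(2-k^2)\varphi_k\,dk-\frac{2B}{\pi^2}\int_0^1k^2\varphi_k\,dk ,
\end{aligned} \tag{4.7}
$$

which agrees term by term with (2.6) and (4.1).

The integrals can also be done at the Fermi surface. Appendix A gives

$$
P(1)=\frac{62+316\ln2}{135}-\frac{19\pi^2}{270}-\frac43{\cal K},\qquad R(1)=\frac{17\pi^2+64\ln2-52}{135}, \tag{4.8}
$$

$$
P'(1)=\frac{11-92\ln2+\pi^2}{27}+\frac43{\cal K},\qquad R'(1)=\frac74\zeta(3)+\frac{32\ln2-2\pi^2-17}{54}. \tag{4.9}
$$

The constant ${\cal K}$ is a standard trilogarithmic integral. With $G$ denoting Catalan's constant,

$$
{\cal K}\equiv\int_0^1\frac{\ln(1/y)\,\ell_y}{1+y^2}\,dy=4\,{\rm Im\,Li}_3\Big(\frac{1+i}2\Big)+2G\ln2-\frac{3\pi^3}{32}-\frac\pi8\ln^22\simeq0.4545957 .
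$$

By the Hugenholtz-Van Hove theorem [11], $E(p_F)$ is the chemical potential. The energy per particle follows on multiplying its $p_F^n$ term by $3/(n+3)$. Its third-order term is therefore

$$
\bar E_3=\frac{p_F^5}{\pi^3m}\left[\Big(\frac{31+158\ln2}{45}-\frac{19\pi^2}{180}-2{\cal K}\Big)A_3+\frac{17\pi^2+64\ln2-52}{180}\,B\right]+\frac{Cp_F^5}{10\pi m}. \tag{4.10}
$$

The Landau mass $m_L=p_F/E'(p_F)$ is given by

$$
\frac m{m_L}=1+\frac{8(1-7\ln2)}{15\pi^2}A_2p_F^2+\left[\frac{4A_3P'(1)+2BR'(1)}{\pi^3}+\frac C{3\pi}\right]p_F^3+\cdots . \tag{4.11}
$$

As $p\to p_F$ the width behaves as

$$
\frac{\gamma(p)}2\simeq\frac{(p_F^2-p^2)^2}{4\pi m}\left\{A_2-\frac{p_F}\pi\Big[(4G-2)A_3+\Big(1+\frac{\pi^2}4\Big)B\Big]+\cdots\right\}. \tag{4.12}
$$

For two species, the one-loop collision amplitude that underlies (4.12) was used by Taillat and Kurkjian [12] to calculate transport coefficients.

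We now compare with earlier calculations, converted to our normalization. Our entries are the values of the closed forms. Those of Ref. [4] follow from its fits, Eqs. (12), (13), (16) and (17) of the arXiv version, whose stated accuracy is 1%.

| Quantity | This work | Ref. [4] | Refs. [5,6] |
|---|---|---|---|
| ${\rm Re}P(0)$ | 1.73590 | 1.733 | 1.7359 |
| ${\rm Re}R(0)$ | 1.17855 | 1.174 | |
| $P(1)$ | 0.7810818 | 0.781 | 0.7810815 |
| $R(1)$ | 1.1862570 | 1.182 | 1.1862570 |
| $P'(1)$ | −0.98276 | −1.06 | |
| $R'(1)$ | 1.83400 | 1.77 | |
| $-{\rm Im}P(0)/\pi$ | 0.16538 | 0.165 | 0.16538 |
| ${\rm Im}R(0)/\pi$ | **0.35909** | **0.124** | **0** |

The real parts and the ladder width agree. The slopes differ by 4 to 8%, but the accuracy of a polynomial fit does not carry over to its derivative.

The ring width disagrees with both earlier values. For $g$ species with one scattering length, Eq. (4.5) multiplies the leading width by

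$$
1+[\,0.8423-0.9144\,(g-3)\,]\,p_Fa . \tag{4.13}
$$

For nuclear matter with $a_1=a_3$ the coefficient is $-0.072$, against $+0.53$ from Ref. [4] and $+0.84$ from the ladder alone. For neutron matter it is $1.757$, against $1.16$ and $0.84$.

There is a likely explanation of the value in Ref. [4]. One of the two time orderings in $\Pi$ has a denominator that never vanishes. Its share of $\varphi_k$ in the last integral of (4.7) is

$$
\tfrac12\left[c_k\ln(1+k)+k^2\ln(k/2)+k+k^2/2\right].
$$

Reversing the sign of this share changes the integral to $(7+6\ln2)/90=0.124$, which is the fitted value. This suggests a sign error, although we cannot establish one from the fit alone.

Finally, Eq. (1.1) with effective-range amplitudes expands to

$$
m^*-\frac i2\gamma-m=\frac{2A_1p_F^3}{3\pi m}-\frac{iA_2p_F^4}{4\pi m}+\frac{(C_0-A_3)\,p_F^5}{10\pi m}+\cdots , \tag{4.14}
$$

where $C_0$ is the s-wave part of $C$. It has the correct leading mass shift and effective-range term. Its leading width is also correct, even though it ignores Pauli blocking. It lacks the $p_F^4$ term of the mass shift, the $p_F^5$ term of the width and the whole ring contribution. Its coefficient of $A_3p_F^5/m$ in the mass shift is $-0.032$, while the exact one is $+0.224$.

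## V. DISCUSSION

Eq. (4.4) carries the mass shift of a nucleon at rest up to the order at which three-nucleon input becomes necessary. Eq. (4.5) gives the complete first correction to its width. Of the third-order ladder and ring constants at rest, the only one we have found in closed form elsewhere is ${\rm Im}P(0)$, due to Kaiser [5]. We have also not found the closed forms (4.8) to (4.10) in the literature.

The ring weight can be written as

$$
B=\tfrac38(a_1+a_3)(14a_1a_3-5a_1^2-5a_3^2).
$$

It contains products of the singlet and triplet scattering lengths. Any formula that adds the two channels separately therefore fails at third order. This applies to Eq. (1.1), and equally to ladder sums with Pauli blocking.

Our results are expansions for $p_F|a_i|\ll1$ and $p_F\ll m_\pi$. With the physical singlet scattering length this means $p_F\ll8$ MeV. They do not describe pairing or clustering, and they give no controlled value at saturation density, where Ref. [2] quotes numbers. For denser matter they are exact limits against which a resummation can be tested. With the weights for $g$ species, the third-order formulae apply directly to atomic Fermi gases, where $p_Fa$ can be tuned to be small.

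## APPENDIX A

Here we evaluate the integrals of Sec. IV. We write $L=\ln2$ and $\lambda=\ln(1+\sqrt2)$, and omit the argument $u$ and the differential where no confusion arises.

**Elementary moments.** Partial integration with $\ell'=2/c_u$, and the substitution $u=\tanh(\ell/2)$ for the lowest moments, give

$$
\begin{aligned}
\int_0^1\ell\,\{u^{-1},1,u,u^2,u^3,u^4\}&=\Big\{\frac{\pi^2}4,\ 2L,\ 1,\ \frac{2L+1}3,\ \frac23,\ \frac{4L+3}{10}\Big\},\\
\int_0^1\ell^2\,\{1,u^2,u^4\}&=\Big\{\frac{\pi^2}3,\ \frac{\pi^2}9+\frac43,\ \frac{\pi^2}{15}+\frac43\Big\},\\
\int_0^1\ell^2\,\{u^{-1},u,u^3,u^5\}&=\Big\{\frac72\zeta(3),\ 4L,\ \frac{8L+1}3,\ \frac{92L+19}{45}\Big\}.
\end{aligned} \tag{A.1}
$$

It follows that

$$
\begin{aligned}
\int_0^1\varphi\,\{u^{-1},u,u^2\}&=\Big\{\frac12+\frac{\pi^2}8,\ \frac12,\ \frac{2(2+L)}{15}\Big\},\\
\int_0^1\{\varphi^2,\ \varphi^2/u,\ u^3\varphi\ell\}&=\Big\{\frac13+\frac{2\pi^2}{45},\ \frac14+\frac78\zeta(3),\ \frac{64L+23}{90}\Big\}.
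\end{aligned} \tag{A.2}
$$

The function $\phi^2$ is analytic in the upper half plane and falls as $u^{-2}$. Its integral along the real axis therefore vanishes, which gives $\int_0^\infty\varphi^2=2\pi^2/15$. Together with the identity $\ell=2\varphi-u\varphi'$ and $\varphi_1=1$, this yields the first two of

$$
\int_1^\infty\frac\varphi u=\frac{\pi^2}8-\frac12,\qquad\int_1^\infty\varphi\ell=\frac{2\pi^2}9-\frac13,\qquad\int_1^{\sqrt2}(2-u^2)\varphi=\frac25(2\sqrt2\lambda-3L). \tag{A.3}
$$

The third is a single partial integration.

**The ring.** Inserting (A.2) and (A.3) in (4.1) gives (4.3) and both imaginary parts in (4.5). At $x=1$, Eq. (3.5) reduces to

$$
R(1)=\frac23\int_0^1u^3\varphi\ell+\frac23\int_1^\infty\varphi\ell-\int_0^1\varphi^2+\frac{\pi^2}{45},
$$

which is the value in (4.8).

Next we differentiate $xR(x)$ at $x=1$. The limits of both integrals in (3.5) contribute:

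$$
R(1)+R'(1)={\rm PV}\!\int_0^\infty\frac{u\,h(u)}{u^2-1}-\frac12\int_{-1}^1{\rm Re}(1-\phi_v)^2+2\int_0^1\frac{\varphi^2}{u}. \tag{A.4}
$$

In the first term we use $\varphi/(u^2-1)=u/(u^2-1)-\ell/2$ and $\varphi'=2-u\ell$. The three terms, with their signs, are

$$
\frac{2+16L}{15},\qquad\frac{4\pi^2}{45}-\frac43,\qquad\frac12+\frac74\zeta(3).
$$

This gives $R'(1)$. For $x\to1$, Eq. (3.6) becomes $(\pi c_x^2/4)\int_0^1\varphi/u$, which is the ring term of (4.12).

**Integrals on the boundary circle.** For the ladder we define

$$
\bar u=\sqrt{2-u^2},\qquad\langle f\rangle=\int_0^1f\,du-\int_1^{\sqrt2}f\,du .
$$

The substitution $u=\sqrt2\sin\theta$ gives $\langle\bar u\rangle=1$, $\langle\bar u^3\rangle=2$ and $\langle(1+\bar u)^{-1}\rangle=\lambda-L$. We integrate $u\bar u^n\ell$ by parts with the primitive $(1-\bar u^{n+2})/(n+2)$. Since $c_u=\bar u^2-1$ and $\ell(\sqrt2)=2\lambda$,

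$$
\big\langle u\ell\,\{\bar u^{-1},\bar u,\bar u^3\}\big\rangle=\Big\{-2L,\ \tfrac23(1-L),\ \tfrac25(3-L)\Big\}. \tag{A.5}
$$

Now put $y=\tan(\theta/2)$ and $\tau=\sqrt2-1$. Then $du/u\bar u=dy/\sqrt2y$ and $\ell_u=\ell(y/\tau)+\ell(\tau y)$, and $u=1$ corresponds to $y=\tau$. From $\int_0^z\ell_y\,dy/y=2\chi_2(z)$ and $\ell(1/y)=\ell(y)$ we get

$$
\langle\ell/u\bar u\rangle=2\sqrt2\,\chi_2(\tau^2). \tag{A.6}
$$

For products of two logarithms we write the two ranges as $u=\cos\vartheta\mp\sin\vartheta$, with $0<\vartheta<\pi/4$. Then $|du|=\bar u\,d\vartheta$ and $2\ell_u=\ell(\cos\vartheta)\mp\ell(\sin\vartheta)$. We substitute $y=\tan(\vartheta/2)$ in the first line below, and $t=\sin\vartheta$ or $\cos\vartheta$ in the others:

$$
\begin{aligned}
\langle\ell^2/\bar u\rangle&=-\frac12\int_0^{\pi/2}\ell(\cos\vartheta)\,\ell(\sin\vartheta)\,d\vartheta=-4{\cal K},\\
\langle\ell^2(u\bar u)'\rangle&=2\int_0^1t\,\ell_t^2\,dt=8L,\\
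\langle uc_u\ell_u\ell_{\bar u}\rangle&=\int_0^1(2t^3-t)\,\ell_t^2\,dt=\frac{4L+2}3 .
\end{aligned} \tag{A.7}
$$

Finally let ${\cal I}[f,g]=\int_{\Omega,\,v>0}w\,(f_vg_u-f_ug_v)$. Here $w=u^2-v^2$ for $u<1$ and $w=2-u^2-v^2$ for $u>1$. Integrating over the argument of $g$ gives

$$
{\cal I}[f,1]=\frac23\langle\bar u^3f\rangle-\frac43\int_0^1f,\qquad
{\cal I}[f,1/c]=\Big\langle f\Big(\bar u+\frac{c_u}2\ell_{\bar u}\Big)\Big\rangle-2\int_0^1f . \tag{A.8}
$$

Poles at $u=1$ are excised symmetrically.

**The ladder at rest.** The double integral in (4.1) is ${\cal I}[\varphi/u,1]$, so

$$
{\rm Re}P(0)=-\frac23-\frac{97\pi^2}{360}+\frac43\Big\langle\frac{\bar u^3\varphi}u\Big\rangle .
$$

We use the identity $c_u\bar u^3/u=4/u\bar u-u(\bar u^3+\bar u+2/\bar u)$. With (A.5) and (A.6) it gives

$$
\Big\langle\frac{\bar u^3\varphi}u\Big\rangle=\frac{16+38L}{15}+4\sqrt2\,\chi_2(\tau^2),
$$

and (4.2) follows.

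**The ladder at the Fermi surface.** We divide $\Omega$ into the triangle $|v|<u<1$ and the circular segment $\Omega_1$. On the triangle $Nw=(u+v)^2$, and by symmetry the integral is one quarter of that over the square $|u|,|v|<1$. Its contribution to $P(1)$ is

$$
\int_0^1\Big(u^2+\frac13\Big)\varphi\ell-2\int_0^1u\varphi\int_0^1u\ell=\frac{8\pi^2}{135}-\frac29 . \tag{A.9}
$$

On the segment $w=c_u+c_v$, and the integrand is

$$
N\Big[\Delta^2-\frac{\pi^2}{16}w^2+\frac12w\Delta(\ell_u-\ell_v)\Big].
$$

We insert $\Delta=u-v+\frac12(c_u\ell_u-c_v\ell_v)$ and use

$$
\begin{aligned}
(c_u\ell_u-c_v\ell_v)^2&=c_uc_v(\ell_u-\ell_v)^2+(c_u-c_v)(c_u\ell_u^2-c_v\ell_v^2),\\
2(c_u\ell_u-c_v\ell_v)(\ell_u-\ell_v)&=w(\ell_u-\ell_v)^2+(c_u-c_v)(\ell_u^2-\ell_v^2).
\end{aligned}
$$

The factor $c_u-c_v$ cancels the denominator of $N$. Apart from terms odd in $v$, the integrand becomes

$$
N\Big[\frac18(2c_uc_v+w^2)(\ell_u-\ell_v)^2-\frac{\pi^2}{16}w^2\Big]+F(u,v)-F(v,u), \tag{A.10}
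$$

where

$$
F(u,v)=u^2+\frac12(3c_u+c_v)\Big[u\ell_u-\frac14(u^2+v^2)\ell_u^2\Big].
$$

In the first part of (A.10) we put $u=\coth\alpha$, $v=\tanh\beta$, $\delta=\alpha-\beta$ and $Z=2\sinh\alpha\cosh\beta$. Then

$$
\ell_u-\ell_v=2\delta,\quad N\,du\,dv=\frac{2\,dZ\,d\delta}{Z^2\cosh\delta},\quad c_uc_v=-\frac4{Z^2},\quad w=\frac{4(Z\sinh\delta-\cosh^2\delta)}{Z^2}.
$$

The segment is $\delta>0$, $Z>\cosh^2\delta/\sinh\delta$, and the $Z$ integral involves only powers. With $t=\tanh\delta$ it leaves

$$
\int_0^1dt\Big[\Big(\frac45t^5-\frac23t^3\Big)\ell_t^2-\frac{\pi^2}{15}t^5\Big]=\frac{26-32L}{225}-\frac{\pi^2}{90}. \tag{A.11}
$$

The remaining part of (A.10) integrates to

$$
2\int_0^1\!\!\int_0^1F\,du\,dv-2\Big\langle\int_0^{\bar u}F\,dv\Big\rangle .
$$

By (A.1), the first of these terms is

$$
2\int_0^1\Big[u^2+\Big(\frac{11u}6-\frac{3u^3}2\Big)\ell-\frac14\Big(\frac{17}{30}+\frac{4u^2}3-\frac{3u^4}2\Big)\ell^2\Big]=\frac{22}9-\frac{16\pi^2}{135}. \tag{A.12}
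$$

For the second we have

$$
\int_0^{\bar u}F\,dv=2\bar u-\bar u^3+u\ell\Big(\frac43\bar u^3-\bar u\Big)-\frac{\ell^2}4\Big(-\frac{14}{15}\bar u^5+\frac{10}3\bar u^3-2\bar u\Big).
$$

The last bracket equals

$$
\frac2{3\bar u}+\frac{28}{45}(u\bar u)'+\frac1{45}\big[c_uu\bar u\,(13-7\bar u^2)\big]' .
$$

Its first two terms are covered by (A.7), and the third reduces to (A.5) by parts. We find

$$
-2\Big\langle\int_0^{\bar u}F\,dv\Big\rangle=\frac{1676L-1268}{675}-\frac43{\cal K}. \tag{A.13}
$$

The sum of (A.9), (A.11), (A.12) and (A.13) is $P(1)$ in (4.8).

**Slope and damping for the ladder.** The derivative of (3.9) at $x=1$ has three parts. The edges $|v|=x$ of $\Omega_x$ shrink to points and do not contribute. The edge $u=x$ gives

$$
-\int_{-1}^1c_v\Big[\Big(1-\frac{1+v}2\ell_v\Big)^2-\frac{\pi^2}{16}(1+v)^2\Big]dv=-\frac{\pi^2}{30}.
$$

On the arc we put $u,v=\cos\vartheta\pm\sin\vartheta$, with $0<\vartheta<\pi/2$. There $w=0$, $N=\cot\vartheta$ and $\Delta=\sin\vartheta\,[2-\cos\vartheta\,\ell(\cos\vartheta)]$. The arc gives

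$$
\int_0^{\pi/2}N\Delta^2\,d\vartheta=\int_0^1t\,(2-t\ell_t)^2dt=1 .
$$

The derivative of the logarithms gives

$$
-{\rm PV}\!\int_\Omega w\Delta\,\frac{(u+v)(1+uv)}{c_uc_v}=2{\cal I}[1/c,1]+2{\cal I}[u\ell,1/c]-{\cal I}[u\ell,1].
$$

By (A.5), (A.7) and (A.8), the three functionals are $\frac23(1-L)$, $-1$ and $-(8+4L)/15$. Altogether

$$
P(1)+P'(1)=\frac{13-16L}{15}-\frac{\pi^2}{30},
$$

which gives (4.9).

For $x\to1$ the domain of (3.10) shrinks to the same arc. Then

$$
{\rm Im}P\simeq-\frac{\pi c_x^2}8\int_0^{\pi/2}N\Delta\,d\vartheta=\frac\pi8(2G-1)\,c_x^2 ,
$$

where we used $\int_0^{\pi/2}\cos^2\vartheta\,\ell(\cos\vartheta)\,d\vartheta=2G+1$. This is the ladder term of (4.12).

## APPENDIX B

The fourth-order logarithm is fixed by the ultraviolet divergence of three-nucleon scattering at threshold [7,9,13]. Two graphs diverge. One is a chain of four pair interactions, with a change of pair at each step. The other is a chain of three, with a two-nucleon loop in the middle interaction. We need their weights for $a_1\ne a_3$.

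Three nucleons at threshold are in the totally antisymmetric spin-isospin state, with spin and isospin $\frac12$. A pair interaction connects it to one state of mixed symmetry. In this basis, familiar from the triton problem [14], the scattering length and the cyclic permutation are

$$
\hat a=\begin{pmatrix}a_+&a_-\\a_-&a_+\end{pmatrix},\qquad X=\begin{pmatrix}1&0\\0&-\frac12\end{pmatrix}.
$$

The weights of the two graphs are therefore

$$
\begin{aligned}
H_1&=(\hat aX\hat aX\hat aX\hat a)_{11}=(a_+^2-\tfrac12a_-^2)^2-\tfrac18a_+^2a_-^2,\\
H_2&=(\hat aX\hat a^2X\hat a)_{11}=(a_+^2-\tfrac12a_-^2)^2+\tfrac14a_+^2a_-^2 .
\end{aligned} \tag{B.1}
$$

There are three choices for the first pair and two at each later step. With spectator momentum $l$, the two-nucleon loop supplies a factor $\sqrt3\,l\hat a/2$. The divergent part of the amplitude is thus

$$
T_3=-24(4\pi)^4H_1\int_l\int_q\frac1{l^2\,(l^2+q^2+\vec l\cdot\vec q)\,q^2}+12(4\pi)^3H_2\int_l\frac{\sqrt3}{2l^3}. \tag{B.2}
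$$

The inner integral is

$$
\int_q\frac1{q^2(l^2+q^2+\vec l\cdot\vec q)}=\frac1{4\pi^2l}\int_0^\infty\frac{dy}y\ln\frac{1+y+y^2}{1-y+y^2}=\frac1{12\,l}.
$$

The logarithm comes from $p_F\ll l\ll\Lambda$, where the external momenta and Pauli blocking are negligible. We get

$$
T_3=64\pi H\ln\frac{p_F}{\Lambda},\qquad H=4\pi H_1-3\sqrt3H_2 ,
$$

with $H$ as in (4.6).

A nucleon forms an antisymmetric triple with three pairs of other species, each species having density $\bar n/4$. Its self-energy is therefore $3(\bar n/4)^2T_3$, which is real and is the last term of (4.4). For $a_1=a_3=a$ the corresponding energy per particle is

$$
\frac{16\,(4\pi-3\sqrt3)}{9\pi^3m}\,a^4p_F^6\ln\frac{p_F}{\Lambda},
$$

which is the known result for four species [9,13].
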